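# Instance-Optimal Sequential Estimation by Betting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narayanan, Rozhoň, Tětek and Thorup showed that a bounded mean can be estimated instance-optimally. They also showed that a quantile of a mixture can be estimated instance-optimally up to a doubly logarithmic factor, and that this factor is unavoidable. We give short proofs of these theorems and of their consequences for sampling blocks from memory.

Our quantile algorithm has one rule: stop when two bets certify the same answer. Its analysis has one main step: at the median output of any competing algorithm, both bets pay off about as fast as that algorithm runs. No variance is estimated, and atoms need no special treatment. The guarantee is also uniform in the quantile $q$.

## 1 Introduction

A large array is stored in blocks, and we want its approximate mean or median after few block reads. If every block resembles the whole array, few reads suffice. If every block is constant, a block tells us no more than one entry. An *instance-optimal* algorithm is not told which case it faces, yet it keeps up with correct algorithms tailored to the input.

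Narayanan, Rozhoň, Tětek and Thorup [NRTT24] obtain such algorithms through *sequential estimation*, where one draws independent samples until the answer is reliable. Their hardest theorem concerns quantiles.

- Its upper bound uses a three-phase estimator, a continuity lemma for variances, random tie-breaking, amplification and a search over accuracy scales.
- Its lower bound uses Hellinger distance and discretization.
- A sequence of couplings then shows that the gap between the two bounds is necessary.

We replace the first two arguments by a direct comparison with the competing algorithm, and the third by Cauchy–Schwarz.

**How to read this paper.** The proof of near instance optimality for quantiles consists of Lemmas 2.1 and 2.2 and Sections 4.1 and 4.2. Appendix B shows that the factor is best possible. The remaining sections treat means, explicit sample bounds and block reads.

### 1.1 Results and techniques

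Let $\epsilon$ be the allowed error and $\delta$ the failure probability. Put
$$\Lambda=1+\frac{\log(\delta^{-1}\log\epsilon^{-1})}{\log\delta^{-1}}.$$

**Result 1.1.** *The mean of a bounded variable has an instance-optimal sequential estimator.*

**Result 1.2 (main theorem).** *Every quantile of a mixture has a sequential estimator that is instance optimal up to $O(\Lambda)$. For the median, every estimator loses $\Omega(\Lambda)$ on some input.*

**Result 1.3.** *On sufficiently long arrays, both estimators keep their factors in the order-oblivious I/O model.*

Results 1.1 and 1.2 are those with the same numbers in [NRTT24]. We also recover the explicit sample bounds proved there. The length condition in Result 1.3 is used in their proof too, and Remark A.1 explains why it is needed. We do not revisit their applications to distribution learning and multiplicative error, or their transfer from the I/O model back to sampling.

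**Certifying an answer.** A number $x$ is an approximate quantile when enough mass lies to its left and enough lies to its right. Each condition says that a nonnegative variable $Y$ has mean at least $1$. We test it by repeatedly staking a fixed fraction of our wealth on a ticket that costs $1$ and pays $Y$. Wealth is monotone in $x$, so all $x$ can be tested without a union bound over them.

**Comparing with a competitor.** Let $x$ be the median of the competitor's output. The event "output $\le x$" has probability at least $1/2$. It would have probability at most $\delta$ if too little mass lay to the left of $x$. So the competitor tests our left condition at $x$, and likewise our right condition. A change of measure shows that some fixed stake does as well as any such test. Not knowing that stake costs the factor $\Lambda$.

### 1.2 Related work

**Betting.** The tests we use are standard. They go back to Ville [Vil39], Kelly [Kel56] and Robbins [Rob70]; see Waudby-Smith and Ramdas [WR24] for bounded means. Howard and Ramdas [HR22] construct confidence sequences for quantiles. Clerico, Flynn and Rebeschini [CFR25] combine betting with monotonicity.

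The change of measure in Lemma 2.2 comes from the duality of Honda and Takemura [HT10], developed in general by Larsson, Ramdas and Ruf [LRR25]. The closest optimality results for betting tests are [WSJ25, ARR25]. They match lower bounds as $\delta\to0$ or as the input approaches the null hypothesis. We need a comparison for every input and every $\delta$, which we get from a moment of order $-1/\log\delta^{-1}$. That step and its use at the competitor's median are what we add.

**Sequential estimation.** Two-stage sampling is due to Stein [Ste45]. Our mean estimator is a variant of those in [DKLR00, NRTT24], and the mean lower bound essentially appears in [DKLR00]. The exchangeability step in Section 3.1 is a familiar way to bound $\mathbf E[1/(1+S)]$ for a sum $S$. The iterated-logarithm obstruction is due to Farrell [Far64]. Our proof of it follows the idea of counting stopping windows under a common null distribution; see Chen and Li [CL15] and [NRTT24, Appendix C].

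## 2 Preliminaries

Throughout, $0<\epsilon<1/4$ and $0<\delta<2/5$, which keeps us away from the degenerate values $1/2$. We write $\log$ for the binary logarithm. Constants are absolute unless stated otherwise.

### 2.1 Sequential estimation setting

An algorithm draws independent samples $X_1,X_2,\dots$ from an unknown distribution $D$ on a space $\Omega$. It is *$(\epsilon,\delta)$-correct* if, for every $D$, it stops almost surely and its error exceeds $\epsilon$ with probability at most $\delta$. Let $T(A,D)$ be the expected number of samples of $A$. Let $\mathrm{OPT}_{\epsilon,\delta}(D)$ be its infimum over correct $A$. An algorithm is *instance optimal up to $C$* if it is correct and $T(A,D)\le C\cdot\mathrm{OPT}_{\epsilon,\delta}(D)$ for all $D$.

We study two problems.

1. **Mean.** We know a function $f:\Omega\to[0,1]$ with infimum $0$ and supremum $1$. The error of $x$ is $|x-\mathbf Ef|$. Any bounded range can be rescaled to this one.
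2. **Quantile**, for $q\in[0,1]$. Each sample $X$ specifies a distribution on $\mathbb R$, and all point masses are possible samples. Put $L_x=X((-\infty,x])$ and $R_x=X([x,\infty))$. The error of $x$ is
$$\max\{0,\ q-\mathbf EL_x,\ 1-q-\mathbf ER_x\}.$$

Quantile covers ordinary samples, blocks of $B$ numbers and arbitrary mixtures.

### 2.2 Tools

Besides elementary inequalities, we use two standard facts.

- *Ville's inequality* [Vil39]. A nonnegative supermartingale started at $1$ ever reaches $K$ with probability at most $1/K$.
- *The DKW inequality* [Mas90]. The empirical distribution function of $m$ independent reals is uniformly within $u$ of the true one, except with probability $2e^{-2mu^2}$.

By DKW, we can solve Quantile by drawing one point from each sample and returning the empirical quantile. Hence
$$\mathrm{OPT}_{\epsilon,\delta}(D)=O(\epsilon^{-2}\log\delta^{-1}).\tag{1}$$

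Let $Y:\Omega\to[0,\infty)$ be bounded. For a *stake* $\lambda\in[0,1]$, define
$$V_\lambda=1-\lambda+\lambda Y,\qquad W_n(\lambda)=\prod_{i\le n}V_\lambda(X_i).$$
We say that $Y$ **passes** at time $n$ if $W_n(2^{-j})\ge4j^2/\delta$ for some integer $j\ge1$. For $s,\kappa\in(0,1]$, we say that $Y$ has **$s$-edge $\kappa$** if $\mathbf EV_\lambda^{-s}\le1-\kappa$ for some stake $\lambda$.

**Lemma 2.1 (the betting test).**

*(a) If $\mathbf EY\le1$, then $Y$ ever passes with probability at most $\pi^2\delta/24<\delta/2$.*

*(b) If $Y$ has $s$-edge $\kappa$, it fails to pass at time $n$ with probability at most $\big(4\log^2(4/\kappa)/\delta\big)^s e^{-\kappa n/4}$.*

*Proof.* For (a), apply Ville's inequality to each $W_n(2^{-j})$ and sum over $j$.

For (b), let $\lambda$ witness the edge. If $\lambda<\kappa/2$, then $V_{\kappa/2}\ge(1-\kappa/2)V_\lambda$, and so
$$\mathbf EV_{\kappa/2}^{-s}\le\frac{1-\kappa}{1-\kappa/2}\le1-\kappa/2.$$
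In either case some $\lambda\ge\kappa/2$ has $\mathbf EV_\lambda^{-s}\le1-\kappa/2$. Choose $j\ge1$ with $\lambda/2\le2^{-j}<\lambda$, so that $j\le\log(4/\kappa)$. The function $\lambda\mapsto\mathbf EV_\lambda^{-s}$ is convex and equals $1$ at $0$. Thus $\mathbf EV_{2^{-j}}^{-s}\le1-\kappa/4$. Apply Markov's inequality to $W_n(2^{-j})^{-s}$. ∎

**Lemma 2.2 (any test yields an edge).** *There is a constant $c>0$ with the following property. Let $\inf Y=0$, and let an algorithm use $T<\infty$ samples in expectation on $D$. Suppose that its output lies in a set $J$*

- *with probability at least $1/2$ under $D$, and*
- *with probability at most $\delta$ under every $D'$ with $\mathbf E_{D'}Y<1$.*

*Then $T\ge c$, and under $D$ the variable $Y$ has $s$-edge $c/T$ for $s=1/\log\delta^{-1}$.*

*Proof.* **Choosing the stake.** We find $\lambda$ for which $V=V_\lambda$ satisfies
$$\mathbf E[1/V]\le1,\qquad\mathbf E[Y/V]\le1.\tag{2}$$
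If $\mathbf EY\le1$, take $\lambda=0$. If $\mathbf E[1/Y]\le1$, take $\lambda=1$. Otherwise consider $\psi(\lambda)=\mathbf E[(Y-1)/V_\lambda]$. It is continuous on $[0,1)$ and positive at $0$. By monotone convergence it tends to $1-\mathbf E[1/Y]<0$ as $\lambda\to1$. Take a zero of $\psi$. Then (2) holds, because $\mathbf E[1/V]=1-\lambda\psi$ and $\mathbf E[Y/V]=1+(1-\lambda)\psi$.

**Changing the measure.** Put $n=\lfloor20T\rfloor$ and $W=W_n(\lambda)$. Let $G$ be the event that the algorithm stops within $n$ samples with output in $J$. By Markov's inequality, $\mathbf P(G)\ge0.45$.

For $0<\eta<1$, let $D'$ consist of the measure $(1-\eta)D/V$, with the remaining mass placed at a point where $Y<\eta$. By (2), this is a distribution with $\mathbf E_{D'}Y<1$. Therefore
$$\delta\ge\mathbf P_{D'}(G)\ge(1-\eta)^n\,\mathbf E[\mathbf 1_G/W].$$
Letting $\eta\to0$ gives $\mathbf E[1/W\mid G]\le\delta/0.45<1$.

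**Extracting the edge.** As $0<s<1$, the function $\varphi(z)=1-s+sz-z^s$ is convex, positive except at $z=1$, and decreasing on $[0,1]$. Since $\mathbf E[1/W]\le1$, Jensen's inequality on $G$ gives
$$1-\mathbf EW^{-s}\ \ge\ \mathbf E\varphi(1/W)\ \ge\ 0.45\,\varphi(\delta/0.45).$$
With $s=1/\log\delta^{-1}$, the quantity $\varphi(\delta/0.45)$ is positive and continuous in $\delta\in(0,2/5]$. It tends to $1/2$ as $\delta\to0$, because $\delta^s=1/2$. So the right side is at least an absolute constant $c'>0$.

Put $\kappa=1-\mathbf EV^{-s}\le1$. Then $c'\le1-(1-\kappa)^n\le n\kappa\le20T\kappa$. Take $c=c'/20$. ∎

The last tool is needed only for bounds stated in terms of variance.

**Lemma 2.3.** *In Lemma 2.2, suppose that $Y=U/t$, where $0\le U\le1$, $0<t\le1$, and $\mathbf EU\le t+h$ for some $h>0$. Then*
$$T=\Omega\Big(t^2\Big(\frac1h+\frac{\mathbf{Var}\,U}{h^2}\Big)\log\delta^{-1}\Big).$$

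*Proof.* Let $V=V_\lambda$ witness the edge. Jensen's inequality gives $\mathbf E\ln V\ge c/(sT)$. Since $V\le1/t$, Taylor's theorem gives $\ln V\le(V-1)-t^2(V-1)^2/2$. Hence
$$\frac{c\log\delta^{-1}}T\le\frac{\lambda h}t-\frac{\lambda^2}2\mathbf{Var}\,U\le\min\Big\{\frac ht,\ \frac{h^2}{2t^2\,\mathbf{Var}\,U}\Big\}.\qquad∎$$

### 2.3 I/O estimation model

The input $I$ is an array of $N$ blocks of $B$ entries, and reading a block costs $1$. Errors are measured against $D_I$, the law of a uniformly random block. The *order-oblivious cost* of an algorithm on $I$ is its largest expected cost over all orderings of the blocks. Let $\mathrm{OPT}^{\rm IO}_{\epsilon,\delta}(I)$ be the infimum of this cost over correct algorithms.

A sequential algorithm can be run on random blocks, at order-oblivious cost $T(A,D_I)$. The following converse is proved in Appendix A.

**Lemma 2.4.** *For Mean and Quantile, and for every $\eta\in(0,1)$, there is $N_0(\eta)$ such that all inputs with $N\ge N_0(\eta)$ satisfy*
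$$\mathrm{OPT}_{\epsilon+\eta,\delta+\eta}(D_I)\le\mathrm{OPT}^{\rm IO}_{\epsilon,\delta}(I)+\eta.$$

## 3 Mean Estimation and Counting

Write $\mu=\mathbf Ef$ and $\sigma^2=\mathbf{Var}f$.

**Theorem 3.1.** *For Mean, one algorithm is instance optimal up to a constant, and*
$$\mathrm{OPT}_{\epsilon,\delta}(D)=\Theta\big((1/\epsilon+\sigma^2/\epsilon^2)\log\delta^{-1}\big).$$

### 3.1 Upper bound

> **Algorithm 1.** Put $m=\lceil2/\epsilon\rceil$. Draw $m$ pairs $(X_i,X_i')$. Let $Z_i=(f(X_i)-f(X_i'))^2/2$ and $S=Z_1+\dots+Z_m$. Return the average $\hat\mu$ of $f$ over $\lceil m(1+S)\rceil$ fresh samples.

Since $\mathbf EZ_i=\sigma^2$, the expected cost is at most $3m+1+m^2\sigma^2$. Let $Z_0\in[0,1]$ be another independent copy of $Z_1$. By exchangeability, with $0/0=0$,
$$\mathbf E(\hat\mu-\mu)^2\le\frac1m\mathbf E\frac{Z_0}{1+S}\le\frac1m\mathbf E\frac{Z_0}{Z_0+S}\le\frac1{m(m+1)}\le\frac{\epsilon^2}4.$$
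So a run fails with probability at most $1/4$. The median of $O(\log\delta^{-1})$ independent runs is $(\epsilon,\delta)$-correct.

### 3.2 Lower bound

Let $x$ be a median of the output of a correct algorithm on $D$. Since $\delta<1/2$, we have $|x-\mu|\le\epsilon$. By the symmetry between $f$ and $1-f$, assume $x\ge1/2$. Put $t=x-\epsilon\in(1/4,1]$.

If $\mathbf E_{D'}f<t$, every output in $J=[x,\infty)$ is wrong for $D'$. Lemma 2.3 with $U=f$ and $h=2\epsilon$ now completes the proof of Theorem 3.1. ∎

### 3.3 I/O-efficient mean estimation

Let $f$ be the average of a block. For $\eta$ small enough in terms of $\epsilon$ and $\delta$, passing to $(\epsilon+\eta,\delta+\eta)$ changes the bound of Theorem 3.1 by only a constant factor. Lemma 2.4 therefore gives Result 1.3 for means. Counting ones is the case of entries in $\{0,1\}$.

## 4 Quantiles

We first recall the parameters of [NRTT24], which appear only in part (ii) below. Let $x^*$ be an answer of error $0$; one always exists if $0<q<1$. Choose $u\in[0,1]$ so that
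$$Z=X((-\infty,x^*))+u\,X(\{x^*\})$$
has mean $q$. Define
$$\sigma_q^2=\mathbf{Var}\,Z,\qquad d=\min\{\mathbf EL_{x^*}-q,\ \mathbf ER_{x^*}-(1-q)\},$$
$$\bar\epsilon=\max\{\epsilon,d\},\qquad H=\frac1{\bar\epsilon}+\frac{\sigma_q^2}{\bar\epsilon^2}.$$

**Theorem 4.1.**

*(i) Algorithm 2 below is instance optimal for Quantile up to $O(\Lambda)$, uniformly in $q$.*

*(ii) It uses $O(H\log(\delta^{-1}\log\epsilon^{-1}))$ samples in expectation. Every correct algorithm uses $\Omega(H\log\delta^{-1})$, with a constant depending only on $q$.*

*(iii) For $q=1/2$, every correct algorithm uses $\Omega(\Lambda)\cdot\mathrm{OPT}_{\epsilon,\delta}(D)$ samples in expectation on some $D$.*

Part (iii) is proved in Appendix B.

### 4.1 Upper bound

Put
$$Y_x^L=\frac{L_x}{q-\epsilon},\qquad Y_x^R=\frac{R_x}{1-q-\epsilon}.$$
The error of $x$ is at most $\epsilon$ exactly when both variables have mean at least $1$. If a denominator is not positive, that side imposes no condition, and we omit it everywhere. At least one side remains.

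> **Algorithm 2.** Draw samples until there is an $x\in\mathbb R$ for which $Y_x^L$ and $Y_x^R$ both pass. Return such an $x$.

At any time only finitely many stakes can reach their thresholds. The qualifying $x$ thus form a closed interval, and we may return its point nearest to $0$.

**Proposition 4.2.** *Algorithm 2 returns a wrong answer with probability less than $\delta$. If $Y_x^L$ and $Y_x^R$ both have $s$-edge $\kappa$ for some $x$, its expected cost is*
$$O\Big(\frac{1+s\log(\delta^{-1}\log(4/\kappa))}{\kappa}\Big).$$

*Proof.* The events "$Y_x^L$ ever passes" increase with $x$. Their union over the half-line $\{x:\mathbf EY_x^L<1\}$ is therefore the union of an increasing sequence of them. By Lemma 2.1(a), it has probability at most $\pi^2\delta/24$. The same holds on the right. Every wrong answer requires one of these two unions.

By Lemma 2.1(b), the algorithm takes more than $n$ samples with probability at most
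$$\min\{1,\ 2(4\log^2(4/\kappa)/\delta)^se^{-\kappa n/4}\}.$$
Sum over $n$. ∎

### 4.2 Lower bound

**Proposition 4.3.** *Let a correct algorithm use $T<\infty$ samples in expectation on $D$, and let $x$ be a median of its output. Then $T\ge c$, and both $Y_x^L$ and $Y_x^R$ have $s$-edge $c/T$ for $s=1/\log\delta^{-1}$.*

*Proof.* If $\mathbf E_{D'}Y_x^L<1$, every output in $J=(-\infty,x]$ is wrong for $D'$. Also, $Y_x^L$ vanishes on a point mass to the right of $x$. Apply Lemma 2.2. For $Y_x^R$, use $J=[x,\infty)$. ∎

*Proof of Theorem 4.1(i).* Take a correct algorithm with $T\le2\,\mathrm{OPT}_{\epsilon,\delta}(D)$. By Propositions 4.3 and 4.2, Algorithm 2 is correct and has expected cost
$$O\Big(T\Big(1+\frac{\log\log(4T/c)}{\log\delta^{-1}}\Big)\Big).$$
By (1), this is $O(\Lambda T)$. ∎

### 4.3 Explicit sample bounds

*Proof of Theorem 4.1(ii).* **Upper bound.** Put $U=L_{x^*}$, $t=q-\epsilon$ and $h=\mathbf EU-t\ge\bar\epsilon$. Write
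$$U-t=(Z-q)+(U-Z+\epsilon).$$
The second term lies in $[0,2]$ and has mean $h$. Thus $\mathbf E(U-t)^2\le v$, where $v=4(\sigma_q^2+h)$.

Take the stake $\beta t$ with $\beta=h/(4v)\le1/16$, so that $V=1+\beta(U-t)$. Since $1/(1+y)\le1-y+2y^2$ for $y\ge-1/2$,
$$\mathbf E[1/V]\le1-\beta h+2\beta^2v=1-\frac{h^2}{8v}\le1-\frac1{32H}.$$
The right side is handled in the same way, with $1-Z$ in place of $Z$. Apply Proposition 4.2 with $s=1$, noting that $H\le2/\epsilon^2$.

**Lower bound.** Take $x$ from Proposition 4.3. The correct answers form an interval that contains the output with probability above $1/2$, so $x$ is correct.

First suppose $\min\{q,1-q\}\ge2\epsilon$. By left–right symmetry, assume that either $x<x^*$, or $x=x^*$ and $\mathbf EL_x=q+d$. Then $U=L_x$ satisfies $|\mathbf EU-q|\le\bar\epsilon$. The difference $U-Z$ has constant sign and magnitude at most $1$, so $\mathbf E(U-Z)^2\le\bar\epsilon$. Hence $\sigma_q^2\le2\,\mathbf{Var}\,U+2\bar\epsilon$. Apply Lemma 2.3 with $t=q-\epsilon\ge q/2$ and $h=2\bar\epsilon$. This suffices because $1/h+\mathbf{Var}\,U/h^2\ge H/8$.

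Otherwise assume, by symmetry, that $q<2\epsilon$. Then $\sigma_q^2\le q$ and $H\le3/\epsilon$. Apply Lemma 2.3 with $U=R_x$, $t=1-q-\epsilon>1/4$ and $h=3\epsilon$. ∎

**Remark 4.4.** The constant in this lower bound must depend on $q$, here and in [NRTT24]. Let $q=\sqrt\epsilon$, and let every sample have mass $q$ at $0$ and mass $1-q$ at $1$. Then $H=1/\epsilon$. At $x=0$, however, stake $1$ gives both variables $1$-edge $\sqrt\epsilon$. So $O(\epsilon^{-1/2}\log(\delta^{-1}\log\epsilon^{-1}))$ samples suffice. Part (i) is unaffected, since its proof does not use $H$.

### 4.4 I/O-efficient quantile estimation

Choose $\eta$ small enough in terms of $\epsilon,\delta,q$, and put $T=2\,\mathrm{OPT}_{\epsilon+\eta,\delta+\eta}(D_I)\ge2c$. On long inputs, Lemma 2.4 gives $T=O(\mathrm{OPT}^{\rm IO}_{\epsilon,\delta}(I))$.

Apply Proposition 4.3 with parameters $(\epsilon+\eta,\delta+\eta)$. It gives an $x$ at which both variables have $s'$-edge $\kappa=c/T$, where $s'=O(1/\log\delta^{-1})$. By (1), $\kappa$ is bounded below in terms of $\epsilon$ and $\delta$ alone.

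For small $\eta$, restoring $\epsilon$ in the denominators therefore multiplies each variable, and each $V_\lambda$, by at least $1-\kappa/2$. An edge of $\kappa/2$ remains. By Proposition 4.2, Algorithm 2 makes $O(\Lambda T)$ expected reads. This completes Result 1.3. ∎

## A Deferred Proof from Preliminaries

*Proof of Lemma 2.4.* We use the simulation of [NRTT24] with a cutoff.

Choose $M=M(\eta)$ so that the following holds for every $D$ and every $m\ge M$. With probability at least $1-\eta/2$, the error of every answer changes by at most $\eta$ when $D$ is replaced by the empirical distribution of $m$ samples. For Mean, such an $M$ exists by Chebyshev's inequality. For Quantile, draw one point from each sample. DKW and Jensen's inequality then give
$$\mathbf E\sup_x\Big|\frac1m\sum_{i\le m}L_x(X_i)-\mathbf EL_x\Big|=O(m^{-1/2}).$$
The same holds for $R_x$, and Markov's inequality applies.

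Let $N\ge M^3/\eta$. Let $A$ be a correct I/O algorithm with order-oblivious cost $T$ on $I$. We may assume it never reads a block twice. Simulate $A$, answering each read with a fresh sample. If it asks for more than $M$ blocks, stop and return an exact answer for the empirical distribution of those $M$ samples.

Without the cutoff, this is a run of $A$ on $N$ independent blocks. Its error exceeds $\epsilon+\eta$ with probability at most $\delta+\eta/2$. The cutoff adds at most $\eta/2$, so the simulation is $(\epsilon+\eta,\delta+\eta)$-correct.

On $D_I$, the first $M$ samples come from distinct positions except with probability $M^2/N$. Given that they do, the simulation is a truncated run of $A$ on a random ordering of $I$. Its expected cost is thus at most $T+M^3/N\le T+\eta$. ∎

**Remark A.1.** Some length condition is necessary. Consider Mean on $[0,1]$ with $B=1$, $\delta=1/10$ and $N=\lceil\epsilon^{-5/2}\rceil$, and let $I$ have distinct entries.

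An algorithm tailored to $I$ reads each position with probability $p=4/\sqrt{\epsilon N}$. It returns the mean of $I$ if it sees only distinct entries of $I$, and otherwise reads everything. An input whose mean differs by more than $\epsilon$ has at least $\epsilon N/2$ disjoint witnesses, each a foreign entry or an equal pair. All are missed with probability at most $(1-p^2)^{\epsilon N/2}\le e^{-8}$. Hence $\mathrm{OPT}^{\rm IO}_{\epsilon,\delta}(I)=O(\epsilon^{-7/4})$ for every such $I$.

On the other hand, the standard worst-case bound $\Omega(\epsilon^{-2})$ for binary inputs survives a tiny position-dependent perturbation that makes the entries distinct. So no algorithm is order-oblivious instance optimal at this length.

## B Instance Optimality Gap for Median

*Proof of Theorem 4.1(iii).* Let $D_\gamma$ produce the point mass at $\xi\in\{0,1\}$, where $\mathbf P(\xi=1)=1/2+\gamma$. For $\gamma>\epsilon$, the only correct answer is $1$ on $D_\gamma$ and $0$ on $D_{-\gamma}$. Let $k=\Theta(\log\epsilon^{-1})$ be the largest integer with $2^{-k}>\epsilon$. We consider $\gamma=2^{-j}$ for $1\le j\le k$.

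**A tailored algorithm is fast.** In Algorithm 2, also let a variable pass when $W_n(\gamma)\ge12/\delta$. The algorithm stays correct, since $\pi^2/24+1/12<1/2$. At $x=1$ both variables are at least $2\xi$, so under $D_\gamma$,
$$\mathbf E[1/V_\gamma]\le\frac{1/2+\gamma}{1+\gamma}+\frac{1/2-\gamma}{1-\gamma}\le1-\gamma^2.$$
By Markov's inequality, more than $n$ samples are used with probability at most $(24/\delta)(1-\gamma^2)^n$. Hence
$$\mathrm{OPT}_{\epsilon,\delta}(D_{2^{-j}})=O(4^j\log\delta^{-1}).\tag{3}$$

**No algorithm is fast at every scale.** The likelihood ratio of $n$ samples from $D_{\pm\gamma}$ against $D_0$ has second moment $(1+4\gamma^2)^n$. By Cauchy–Schwarz, every event $G$ determined by $n$ samples and the algorithm's coins satisfies
$$|\mathbf P_{\pm\gamma}(G)-\mathbf P_0(G)|\le\sqrt{e^{4\gamma^2n}-1},\qquad \mathbf P_\gamma(G)^2\le e^{4\gamma^2n}\,\mathbf P_0(G).\tag{4}$$

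Let $A$ be correct, with stopping time $\tau$. Suppose $\ell\ge1$ satisfies $T(A,D_{2^{-j}})\le\ell\,4^j$ for all $j\le k$.

Fix $\gamma=2^{-j}$. The event that $\tau\le4^{j-6}$ and the output is $1$ has probability at most $\delta$ under $D_{-\gamma}$. By the first part of (4), it has probability at most $\delta+0.08$ under $D_\gamma$. Any other output is wrong on $D_\gamma$, so $\mathbf P_\gamma(\tau\le4^{j-6})\le2\delta+0.08<0.9$.

By Markov's inequality, the event
$$G_j=\{4^{j-6}<\tau\le20\ell\,4^j\}$$
therefore has $\mathbf P_\gamma(G_j)\ge1/20$. The second part of (4) gives $\mathbf P_0(G_j)\ge e^{-80\ell}/400$.

Any value of $\tau$ lies in at most $7+\log_4(20\ell)$ of these windows. Summing over $j$ yields
$$k\le400\,e^{80\ell}\big(7+\log_4(20\ell)\big),$$
so $\ell=\Omega(\log k)$.

For all $\epsilon$ below an absolute constant, some $j$ thus has $T(A,D_{2^{-j}})=\Omega(4^j\log\log\epsilon^{-1})$. By (3), the algorithm loses a factor $\Omega(\log\log\epsilon^{-1}/\log\delta^{-1})$ on that input. It always loses a factor of at least $1$, so the loss is $\Omega(\Lambda)$. For larger $\epsilon$ we have $\Lambda=O(1)$, and the claim is immediate. ∎
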